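\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The sharp Wegner estimate for the deformed Gaussian orthogonal ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the averaged density of states of $H=A+V$, where $A$ is an arbitrary real symmetric $N\times N$ matrix and $V$ is drawn from the Gaussian orthogonal ensemble with limiting spectrum $[-2,2]$. Aizenman, Peled, Schenker, Shamis and Sodin proved that this density is bounded by an absolute constant. We find the best bound for every sufficiently large $N$. The supremum over $A$ and the energy is attained only when $A$ is a multiple of the identity, and it equals $\frac1\pi\left(1-\frac1{4N}\right)+O(N^{-3/2})$. For such $N$ it follows that $\mathbb{P}(\|H^{-1}\|\geq tN)\leq 2/(\pi t)$, and $2/\pi$ is optimal. We also prove that for every $N$, every $A$ and every energy, the density of states is within $CN^{-1/4}$ of the density of the corresponding free convolution. The exponent $1/4$ cannot be improved. The proofs use a triple contour integral, evaluated on contours that depend on $A$ only through the position of the saddle point.
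\end{abstract}

\section{Introduction}
Let $V$ be an $N\times N$ real symmetric matrix with density proportional to $e^{-\frac N4\tr V^2}$. This is the Gaussian orthogonal ensemble (GOE). Let $A$ be a deterministic real symmetric matrix with eigenvalues $a_1,\ldots,a_N$, and put $H=A+V$. If $\mathcal{N}(I)$ is the number of eigenvalues of $H$ in $I$, the density of states $\rho_A$ is defined by
\begin{equation*}
\E\,\mathcal{N}(I)=N\int_I\rho_A(x)\D x.
\end{equation*}
An upper bound for $\rho_A$ is called a Wegner estimate, after \cite{Weg}. In applications it has to hold with no assumption on $A$. In the smoothed analysis of algorithms \cite{SST}, $A$ is a worst case input. For band matrices and orbital models \cite{PSSS}, $A$ comes from a Schur complement about which little is known.

The natural approximation to $\rho_A$ is Pastur's deformed semicircle law \cite{Pas}, that is, the free convolution of $\frac1N\sum_j\delta_{a_j}$ with the semicircle law on $[-2,2]$. We use the following description of it.

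\begin{theorem}[Biane \cite{Bia}]\label{thm:biane}
For each $x\in\R$ there is a unique $\omega$ with $y=\im\omega\geq0$ such that
\begin{equation}\label{eq:omega}
\omega+\frac1N\sum_{j=1}^N\frac1{\omega-a_j}=x,\qquad
\frac1N\sum_{j=1}^N\frac1{|\omega-a_j|^2}\leq1,
\end{equation}
and the inequality is an equality when $y>0$. The Stieltjes transform of the free convolution has boundary value $m=x-\omega$ at $x$, and its density is $\rho_A^{\rm free}(x)=y/\pi$.
\end{theorem}

In particular $\rho_A^{\rm free}\leq1/\pi$. For finite $N$, Aizenman, Peled, Schenker, Shamis and Sodin obtained bounds of the right order.

\begin{theorem}[Theorem 1 of \cite{APSSS}]\label{thm:apsss}
There is an absolute constant $C$ such that $\rho_A\leq C$ and $\mathbb{P}(\|H^{-1}\|\geq tN)\leq C/t$ for all $N$, $A$ and $t\geq1$.
\end{theorem}

This leaves open the true size of $\sup_{A,x}\rho_A(x)$, and whether a deformation can ever raise the maximum of the density of states. The following is known about these questions.
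\begin{enumerate}
\item For $A=0$ the density is explicit. For fixed $|x|<2$ and even $N\to\infty$ one has \cite{FFG}
\begin{equation}\label{eq:ffg}
\rho_0(x)=\frac{\sqrt{4-x^2}}{2\pi}-\frac1{2\pi N\sqrt{4-x^2}}+o(N^{-1}).
\end{equation}
\item If $V$ is taken from the Gaussian unitary ensemble, the work of Shcherbina \cite{Shc} gives $\rho_A\leq1/\pi+o(1)$ for $A$ of bounded norm. Pchelin \cite{Pch} treated unbounded $A$. He obtained a uniform bound, and an approximation by $\rho_A^{\rm free}$ whose error bound deteriorates as $y\to0$. As pointed out in \cite{APSSS}, these results rest on the Harish-Chandra formula and do not apply to the GOE.
\item For the deformed GOE, local laws and universality are known in the bulk \cite{LSSY}, \cite{LSY} and at cusps \cite{CEKS}. They require regularity assumptions on $A$ near the energy considered.
\end{enumerate}
For Gaussian perturbations without symmetry, the sharp tail bound for the least singular value was conjectured in \cite{SST} and proved in \cite{BKMS}, by comparison with $A=0$.

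Our aim is to answer both questions for the GOE when $N$ is large, and to compare $\rho_A$ with $\rho_A^{\rm free}$ pointwise with no assumption on $A$.

\section{Statement of results}
For $\im x>0$ let $g_A(x)=\frac1N\E\tr(x-H)^{-1}$. Our starting point is an integral formula for $g_A$. Put $P(z)=\prod_j(z-a_j)$ and
\begin{equation*}
S(z)=\frac{(z-x)^2}2+\frac1N\sum_{j=1}^N\log(z-a_j),
\end{equation*}
where the arguments lie in $[0,\pi]$ for $\im z\geq0$. The function $e^{NS}$ is entire, and the equation in \eqref{eq:omega} says that $S'(\omega)=0$. Define
\begin{align*}
Q(w,z)&=\frac{S'(w)-S'(z)}{w-z}=1-\frac1N\sum_j\frac1{(w-a_j)(z-a_j)},\\
D&=Q(w,z_1)Q(w,z_2)-\frac1{N^2}\sum_j\frac1{(w-a_j)^2(z_1-a_j)(z_2-a_j)},\\
W&=\exp\left(NS(w)-\tfrac N2S(z_1)-\tfrac N2S(z_2)\right).
\end{align*}
The double poles of $D$ in $w$ cancel, so $DW$ is entire in $w$.

Let $\Lambda$ be any vertical line, oriented upwards. Let $\Gamma=\{s+ih(s):s\in\R\}$ be oriented from left to right, where $h\geq0$ is continuous and piecewise smooth, $|h'|\leq1/\sqrt3$, and $\Gamma$ contains no $a_j$. With $\sigma(z_1,z_2)=\sgn\re(z_1-z_2)$, set
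\begin{equation}\label{eq:bracket}
\langle f\rangle=\frac{N^2}{16\pi i}\int_\Gamma\int_\Gamma\int_\Lambda
f\,\sigma(z_1,z_2)(z_1-z_2)\,DW\D w\D z_1\D z_2.
\end{equation}

\begin{theorem}\label{thm:formula}
The function $g_A$ extends to an entire function, and $\rho_A=-\frac1\pi\im g_A$ on $\R$. For every $x\in\mathbb{C}$,
\begin{equation}\label{eq:formula}
\langle1\rangle=1,\qquad g_A(x)=\langle x-w\rangle=\left\langle x-\frac{z_1+z_2}2\right\rangle.
\end{equation}
\end{theorem}

\begin{remark}
Each factor $P(z_l)^{-1/2}$ in $W$ comes from a Gaussian integral over one real vector. Contour integrals of such a factor were used by Mo \cite{Mo} and Wang \cite{Wang} in place of the Harish-Chandra formula for real models with a rank 1 source. Here the source is arbitrary, and the number of vectors is small because a single resolvent is averaged. Formulae of the type \eqref{eq:formula} belong to the supersymmetric method, see \cite{Efe} and \cite{GK}. We include a direct proof and make no claim of priority for the formula itself.
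\end{remark}

For general $A$ the saddle point $\omega$ can be degenerate, and the $a_j$ can cluster near it on many scales. We show that a vertical line and a hyperbola through $\omega$ are suitable contours in all of these situations. This gives a uniform estimate.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that for all $N$, all real symmetric $A$ and all $x\in\R$,
\begin{equation*}
|g_A(x)-m|\leq CN^{-1/4},\qquad\text{and hence}\qquad
|\rho_A(x)-\rho_A^{\rm free}(x)|\leq CN^{-1/4}.
\end{equation*}
There is also $c>0$ such that for each large even $N$, some $A$ and $x$ satisfy $|\rho_A(x)-\rho_A^{\rm free}(x)|\geq cN^{-1/4}$.
\end{theorem}

Theorem \ref{thm:uniform} confines the search for the maximum to the region $y\geq1/2$. There we compare the integral for $A$ with the integral for the undeformed ensemble, and obtain our main result.

\begin{theorem}\label{thm:main}
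Let $M_N=\max_x\rho_0(x)$. There is an absolute constant $N_0$ such that for $N\geq N_0$,
\begin{equation*}
\rho_A(x)\leq M_N<\frac1\pi
\end{equation*}
for all real symmetric $A$ and all $x\in\R$. The first inequality is strict unless $A$ is a multiple of the identity. Moreover $M_N=\frac1\pi-\frac1{4\pi N}+O(N^{-3/2})$.
\end{theorem}

\begin{remark}
We have not computed $N_0$, and we do not know whether multiples of the identity are extremal for the finitely many $N<N_0$.
\end{remark}

\subsection{Other results}
\subsubsection{The least singular value}
Theorem \ref{thm:main} also determines the constant in the second bound of Theorem \ref{thm:apsss}.

\begin{corollary}\label{cor:sing}
For $N\geq N_0$, every real symmetric $A$ and every $t>0$,
\begin{equation*}
\mathbb{P}\left(\|(A+V)^{-1}\|\geq tN\right)\leq\frac2{\pi t}.
\end{equation*}
The statement is false for any constant smaller than $2/\pi$, whatever the choice of $N_0$.
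\end{corollary}

\subsubsection{Block operators}
Peled, Schenker, Shamis and Sodin \cite{PSSS} deduced from Theorem \ref{thm:apsss} a Wegner estimate for matrices with independent Gaussian diagonal blocks, such as the Wegner orbital model. The reduction to one block loses nothing in the constant.

\begin{corollary}\label{cor:block}
Let $V_1,\ldots,V_k$ be independent GOE matrices of sizes $N_1,\ldots,N_k\geq N_0$, each normalized according to its own size. Let $H_0$ be a real symmetric matrix of size $n=\sum_lN_l$. Then the expected number of eigenvalues of $H_0+V_1\oplus\cdots\oplus V_k$ in an interval $I$ is at most $n|I|/\pi$.
\end{corollary}

Section \ref{se:formula} contains the proof of Theorem \ref{thm:formula}. The contours are constructed in Section \ref{se:contours}. In Section \ref{se:asym} we prove Theorem \ref{thm:uniform} and the comparison with the undeformed ensemble. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{se:max}. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

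\section{Contour integral formula for the density of states}\label{se:formula}
By orthogonal invariance we may take $A$ to be diagonal.

\subsection{A ratio of determinants}
We need two Gaussian identities. If $M$ is real symmetric and $q$ is a polynomial in the matrix entries, completing the square gives
\begin{equation}\label{eq:shift}
\E\left[e^{-i\tr VM}q(V)\right]=e^{-\frac1N\tr M^2}\,\E\,q\left(V-\tfrac{2i}NM\right).
\end{equation}
If $B$ is complex symmetric and $\xi$ is a centered real Gaussian of variance $1/N$, then
\begin{equation}\label{eq:det}
\E\det(B-V)=\E\det(B+i\xi).
\end{equation}
Indeed, both sides are orthogonally invariant polynomials in $B$, so it suffices to take $B$ real and diagonal. Each side is then the sum over the partial matchings of $\{1,\ldots,N\}$, with weight $-1/N$ for each pair and $B_{jj}$ for each unmatched $j$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
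Let $\im x>0$ and $x'\in\mathbb{C}$. We have
\begin{equation*}
\frac1{\det(x-H)}=(i\pi)^{-N}\int_{\R^{N\times2}}e^{i\tr\Psi^T(x-H)\Psi}\D\Psi.
\end{equation*}
Apply \eqref{eq:shift} with $M=\Psi\Psi^T$, and then \eqref{eq:det}. With $w=x'+i\xi$, the result is
\begin{equation*}
\E\frac{\det(x'-H)}{\det(x-H)}=(i\pi)^{-N}\int e^{i\tr\Psi^T(x-A)\Psi-\frac1N\tr(\Psi^T\Psi)^2}\,
\E\det\left(w-A+\tfrac{2i}N\Psi\Psi^T\right)\D\Psi.
\end{equation*}
Let $Z$ be a real symmetric $2\times2$ matrix with density proportional to $e^{-\frac N4\tr Z^2}$. Then $e^{-\frac1N\tr(\Psi^T\Psi)^2}=\E e^{i\tr Z\Psi^T\Psi}$. All integrals converge absolutely because $\im x>0$, so we may integrate over $\Psi$ first.

Let $z_1,z_2$ be the eigenvalues of $x+Z$, and absorb the rotation that diagonalizes $Z$ into $\Psi$. The weight becomes $\prod_{j,l}e^{i(z_l-a_j)\Psi_{jl}^2}$. Its total mass is $(i\pi)^NP(z_1)^{-1/2}P(z_2)^{-1/2}$, and the normalized second moment of $\Psi_{jl}$ is $i/(2(z_l-a_j))$. Since
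\begin{equation*}
\det\left(w-A+\tfrac{2i}N\Psi\Psi^T\right)=P(w)\det\left(I_2+\tfrac{2i}N\Psi^T(w-A)^{-1}\Psi\right),
\end{equation*}
it remains to average a $2\times2$ determinant. Its diagonal entries contribute $Q(w,z_1)Q(w,z_2)$, and its off-diagonal entries contribute the second term of $D$.

The eigenvalues $\lambda_1,\lambda_2$ of $Z$ have joint density
\begin{equation*}
\frac{N^{3/2}}{8\sqrt{2\pi}}|\lambda_1-\lambda_2|e^{-\frac N4(\lambda_1^2+\lambda_2^2)}.
\end{equation*}
Therefore
\begin{equation}\label{eq:ratio}
\E\frac{\det(x'-H)}{\det(x-H)}=\frac{N^2}{16\pi i}\iiint
\frac{\sigma(z_1,z_2)(z_1-z_2)\,D\,P(w)e^{\frac N2(w-x')^2}}
{\prod_{l=1}^2P(z_l)^{1/2}e^{\frac N4(z_l-x)^2}}\D w\D z_1\D z_2,
\end{equation}
where $w\in x'+i\R$ and $z_1,z_2\in x+\R$.

The $w$ contour can be moved to $\Lambda$ by Cauchy's theorem. The $z$ integral is twice an iterated integral $\int\D z_1\int_{-\infty}^{z_1}\D z_2$ of a function holomorphic for $\im z_1,\im z_2>0$. The inner integral does not depend on the path and is holomorphic in $z_1$. The Gaussian factors decay in the region between $x+\R$ and $\Gamma$. Hence both $z$ contours can be moved to $\Gamma$. If $\Gamma$ touches $\R$, we take a limit from above.

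With the contours fixed, the right side of \eqref{eq:ratio} is entire in $x$ and $x'$. At $x'=x$ the left side equals $1$, and its derivatives in $x'$ and $x$ are $Ng_A(x)$ and $-Ng_A(x)$. This gives \eqref{eq:formula}. The formula for $\rho_A$ is the Stieltjes inversion formula.
\end{proof}

\subsection{Reduction to a double integral}
Let $x$ be real, and let $\omega$, $y$ and $m$ be as in Theorem \ref{thm:biane}. Put
\begin{equation*}
F=S-S(\omega),\quad u=e^{-NF/2},\quad v=e^{NF},\quad
U(z)=\int_\Gamma\sigma(z,z')u(z')\D z'.
\end{equation*}
Then $W=v(w)u(z_1)u(z_2)$.

\begin{proposition}\label{pro:double}
We have
\begin{equation*}
g_A(x)-m=\frac N{8\pi i}\int_\Gamma\int_\Lambda Q(w,z)v(w)u(z)\big(4(\omega-w)u(z)+U(z)\big)\D w\D z.
\end{equation*}
\end{proposition}

\begin{proof}
Write $Q_l=Q(w,z_l)$ and $X_l=\p_w+2\p_{z_l}$. Then $X_lW=N(w-z_l)Q_lW$, and so
\begin{equation*}
X_2(Q_1W)-X_1(Q_2W)=\big(N(z_1-z_2)Q_1Q_2+\p_wQ_1-\p_wQ_2\big)W=N(z_1-z_2)DW.
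\end{equation*}
As $\sigma$ is antisymmetric, the two terms on the left contribute equally to $\langle\omega-w\rangle$. By \eqref{eq:formula},
\begin{equation*}
g_A(x)-m=\langle\omega-w\rangle=\frac N{8\pi i}\iiint(\omega-w)\,\sigma(z_1,z_2)\,X_2(Q_1W)\D w\D z_1\D z_2.
\end{equation*}
We integrate the $\p_w$ term by parts. For the $\p_{z_2}$ term we use $\int_\Gamma\sigma(z_1,z_2)u'(z_2)\D z_2=2u(z_1)$.
\end{proof}

\section{The integration contours}\label{se:contours}
Adding the same real constant to $x$ and to all the $a_j$, we may assume $\omega=iy$. Note that $y\leq1$. From now on we take
\begin{equation}\label{eq:contours}
\Lambda=i\R,\qquad\Gamma=\{s+ih(s):s\in\R\},\quad h(s)=\sqrt{y^2+s^2/3},
\end{equation}
and we write $\varepsilon=N^{-1/4}$. For $z=s+ih\in\Gamma$ and $r=|z-\omega|$, the bound $|h'|\leq1/\sqrt3$ gives
\begin{equation}\label{eq:geom}
|s|\leq r\leq\tfrac2{\sqrt3}|s|,\qquad\tfrac13(y+r)\leq h\leq y+r.
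\end{equation}
It also shows that $z-\omega$ makes an angle of at least $\pi/3$ with the vertical. Hence
\begin{equation}\label{eq:trans}
|w-z|\geq R/2,\qquad R=|w-\omega|+|z-\omega|,\qquad w\in\Lambda,\ z\in\Gamma.
\end{equation}

\subsection{Decay along the contours}
\begin{lemma}\label{le:factor}
There is a probability measure $\nu$ on $\R$ with $\int|\omega-a|^2\nu(\mathrm{d}a)=1$ such that
\begin{equation*}
S'(z)=(z^2+y^2)G(z),\qquad G(z)=\int\frac{\nu(\mathrm{d}a)}{z-a}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\nu_j=N^{-1}|\omega-a_j|^{-2}$ and $\nu_0=1-\sum_j\nu_j=Q(\bar\omega,\omega)$. By Theorem \ref{thm:biane}, $\nu_0\geq0$, and $\nu_0=0$ unless $\omega=0$. We have $S'(z)=(z-\omega)Q(z,\omega)$ and
\begin{equation*}
Q(z,\omega)=\nu_0+(z-\bar\omega)\sum_j\frac{\nu_j}{z-a_j}.
\end{equation*}
So $\nu=\nu_0\delta_0+\sum_j\nu_j\delta_{a_j}$ has the stated properties.
\end{proof}

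For $\im z>0$, the inequalities of Jensen and Minkowski give
\begin{equation}\label{eq:ImG}
-\im G(z)=\im z\int\frac{\nu(\mathrm{d}a)}{|z-a|^2}\geq\frac{\im z}{(1+|z-\omega|)^2}.
\end{equation}
The differential $(z^2+y^2)\D z$ is purely imaginary on both contours in \eqref{eq:contours}. The variation of $\re F$ along them therefore involves only $\im G$, whose sign is known.

\begin{lemma}\label{le:decay}
For $z=s+ih(s)\in\Gamma$ and $w=it\in\Lambda$,
\begin{equation}\label{eq:decay}
\re F(z)\geq c\,\frac{s^2(y^2+s^2)}{1+s^2},\qquad
\re F(w)\leq-c\,\frac{(t^2-y^2)^2}{1+t^2}.
\end{equation}
Consequently $|u|\leq1$ on $\Gamma$, $|v|\leq1$ on $\Lambda$, and
\begin{equation}\label{eq:gauss}
|u(z)|\leq Ce^{-cs^2/\varepsilon^2},\qquad|v(w)|\leq Ce^{-c(|t|-y)^2/\varepsilon^2}.
\end{equation}
\end{lemma}

\begin{proof}
On $\Gamma$ we have $z^3/3+y^2z=i\tau(s)$, where $\tau=h\left(\frac89s^2+\frac23y^2\right)$. The function $\tau$ is even, and $\tau'\geq\frac{16}9hs$ for $s>0$. By \eqref{eq:ImG} and \eqref{eq:geom},
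\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}s}\re F=-\tau'(s)\im G(z)\geq c\,\frac{s(y^2+s^2)}{1+s^2},\qquad s>0.
\end{equation*}
Integration gives the first bound for $s>0$, and the case $s<0$ is the same.

The function $\re F(it)$ is even in $t$. For $t>0$ its derivative is $-(y^2-t^2)\im G(it)$. By \eqref{eq:ImG}, $-\im G(it')\geq ct'/(1+t^2)$ for all $t'$ between $y$ and $t$. Integrating from $y$ to $t$ gives the second bound.

Finally, $(t^2-y^2)^2\geq(|t|-y)^4$, and $Ns^4/(1+s^2)\geq\frac12(s^2/\varepsilon^2-1)$ for all real $s$. These inequalities yield \eqref{eq:gauss}.
\end{proof}

\subsection{The local scale}
The functions $u$ and $v$ may oscillate on a scale much shorter than $\varepsilon$. The next lemma identifies that scale.

\begin{lemma}\label{le:scale}
There is $\delta\in(0,2\varepsilon]$, depending on $N$, $A$ and $x$, such that $|U(\omega)|\leq C\delta$ and
\begin{equation*}
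|u(z)-1|\leq C\frac{|z-\omega|}\delta\quad(z\in\Gamma),\qquad
|v(w)-1|\leq C\frac{|w-\omega|}\delta\quad(w\in\Lambda).
\end{equation*}
\end{lemma}

\begin{proof}
In the upper half plane, $|G'(z)|\leq|\im G(z)|/\im z$, so $|G'/G|\leq1/\im z$. It follows that $t|G(s+it)|$ is nondecreasing in $t$, that $|G(s+it)|/t$ is nonincreasing in $t$, and that $|G(s+it)/G(it)|$ lies between $e^{-|s|/t}$ and $e^{|s|/t}$.

For $r>0$ put $\kappa(r)=(y+r)|G(i(y+r))|$. This function is continuous and nondecreasing, and $\kappa(4r)\leq16\kappa(r)$. By \eqref{eq:ImG}, $\kappa(r)\geq r^2/(1+r)^2$. Define $\delta$ by
\begin{equation*}
N\delta^2\kappa(\delta)=1.
\end{equation*}
Then $\delta^2/(1+\delta)\leq\varepsilon^2\leq1$, which implies $\delta\leq2\varepsilon$.

Let $z\in\Gamma$ with $r=|z-\omega|\geq\delta$. By \eqref{eq:geom} and the properties of $G$ above, $|G(z)|\geq c\kappa(r)/(y+r)$. Also $|z-\bar\omega|\geq(y+r)/2$. Hence
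\begin{equation*}
N|S'(z)|\geq cNr\kappa(r)\geq\frac{cr}{\delta^2},\qquad
\left|\frac{S''(z)}{S'(z)}\right|\leq\frac Cr.
\end{equation*}
On each of the two arcs of $\Gamma$ where $r\geq\delta$, write $u=-2u'/(NS')$ and integrate by parts. The integral of $u$ over the arc has modulus at most $C\delta+C\delta^2\int_\delta^\infty r^{-2}\D r\leq C\delta$. The remaining arc has length at most $C\delta$. Thus $|U(\omega)|\leq C\delta$.

Next let $\im\zeta>0$ and $r=|\zeta-\omega|\leq4\delta$. The properties of $G$ give $\im\zeta\,|G(\zeta)|\leq C\kappa(\delta)$. Since $|\zeta-\bar\omega|\leq r+2\im\zeta$, we obtain
\begin{equation}\label{eq:Sprime}
N|S'(\zeta)|\leq\frac{Cr}{\delta^2}\left(1+\frac r{\im\zeta}\right).
\end{equation}
On $\Gamma$ we have $r/\im\zeta\leq3$, so integration along $\Gamma$ proves the bound on $u-1$ for $|z-\omega|\leq\delta$.

Now let $\im w>0$ and $|w-\omega|\leq2\delta$. Integrate \eqref{eq:Sprime} along the segment from $\omega$ to $w+2i\delta$, on which $r/\im\zeta\leq2$, and then vertically down to $w$. This gives
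\begin{equation*}
\log|v(w)|\leq C\log\left(2+\frac\delta{|\im w|}\right).
\end{equation*}
As $|v(\bar w)|=|v(w)|$, the same bound holds almost everywhere in the disc $|w-\omega|\leq2\delta$. The function $\log|v|$ is subharmonic, and the right side has bounded average over any disc of radius $\delta$. Hence $|v|\leq C$ for $|w-\omega|\leq\delta$. The Schwarz lemma gives the bound on $v-1$ in that disc. At distance more than $\delta$ from $\omega$, both bounds follow from $|u|,|v|\leq1$.
\end{proof}

\section{Asymptotic analysis}\label{se:asym}
\subsection{The uniform estimate}
We prove the upper bound in Theorem \ref{thm:uniform}. All double integrals below are over $\Lambda\times\Gamma$.

With $w=it$ and $s=\re z$ we have $R\geq|s|^{1/2}|t-y|^{1/2}$. By Lemma \ref{le:decay}, $|u|$ and $|v|$ are bounded by $1$ and have integrals at most $C\varepsilon$. Therefore
\begin{equation}\label{eq:basic}
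\iint\frac{|vu|}R\,|\mathrm{d}w||\mathrm{d}z|\leq C\int\frac{|u|\D s}{|s|^{1/2}}\int\frac{|v|\D t}{|t-y|^{1/2}}\leq C\varepsilon.
\end{equation}
Put $X=\p_w+2\p_z$. The definition of $Q$ gives
\begin{equation*}
NQvu^2=\frac{(\p_w+\p_z)(vu^2)}{w-z},\qquad NQvu=\frac{X(vu)}{w-z}.
\end{equation*}
We also have $U(z)-U(\omega)=2\int_\omega^zu$, so $|U(z)-U(\omega)|\leq C|z-\omega|$. Substituting in Proposition \ref{pro:double} and integrating by parts, we find
\begin{equation}\label{eq:three}
\begin{split}
8\pi i\,(g_A(x)-m)={}&4\iint\frac{vu^2}{w-z}
-\iint vu\left(\frac{4u}{w-z}+\frac{U(z)-U(\omega)}{(w-z)^2}\right)\\
&+U(\omega)J,\qquad J=\iint\frac{X(vu)}{w-z}.
\end{split}
\end{equation}
There are no boundary terms at the crossing point. Indeed, when one variable is fixed and different from $\omega$, the integrand is regular on the other contour. Every term that occurs is $O(1/R)$ near $(\omega,\omega)$ and has Gaussian decay at infinity, so Fubini's theorem applies to it. By \eqref{eq:trans} and \eqref{eq:basic}, the first two terms in \eqref{eq:three} are $O(\varepsilon)$.

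To estimate $J$, take $\delta$ from Lemma \ref{le:scale} and put
\begin{equation*}
\chi(w,z)=\exp\left(\frac{(w-\omega)^2-(z-\omega)^2}{\delta^2}\right).
\end{equation*}
On the contours, $|\chi|\leq e^{-cR^2/\delta^2}$ and $|X\chi|\leq CR\delta^{-2}|\chi|$. Lemma \ref{le:scale} gives $|vu-\chi|\leq CR/\delta$. We may therefore integrate by parts as before:
\begin{equation*}
J=\iint\frac{X\chi}{w-z}-\iint\frac{vu-\chi}{(w-z)^2}.
\end{equation*}
The first integral is $O(1)$. In the second, the region $R\leq\delta$ contributes $O(1)$, and the region $\delta\leq R\leq2\varepsilon$ contributes at most $C\log(2\varepsilon/\delta)$. The region $R\geq2\varepsilon$ contributes at most $C\varepsilon^{-2}\iint(|vu|+|\chi|)\leq C$. Hence
\begin{equation*}
|U(\omega)J|\leq C\delta\left(1+\log\frac{2\varepsilon}\delta\right)\leq C\varepsilon,
\end{equation*}
and \eqref{eq:three} gives $|g_A(x)-m|\leq C\varepsilon$.

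\subsection{The cusp}
For the lower bound in Theorem \ref{thm:uniform} we use the example of Br\'ezin and Hikami \cite{BH}. Let $N$ be even, with half of the $a_j$ equal to $1$ and half equal to $-1$. Then \eqref{eq:omega} reads $x=\omega^3/(\omega^2-1)$. For small $x\neq0$ the real root violates the inequality in \eqref{eq:omega}, so $\omega$ is the root in the upper half plane. Thus $\rho_A^{\rm free}(0)=0$ and $\rho_A^{\rm free}(x)\geq c|x|^{1/3}$ for small $x$.

Use the contours for $x=0$, where $\omega=0$, for all complex $x$ with $|x|\leq\varepsilon^3$. Put $\varrho=|w|+|z_1|+|z_2|$. Here
\begin{equation*}
Q(w,z)=1-\frac{wz+1}{(w^2-1)(z^2-1)},
\end{equation*}
so $|D|\leq C(\varrho^4+\varepsilon^4)$ on the contours. Changing the energy from $0$ to $x$ multiplies $W$ by $e^{-Nx(w-(z_1+z_2)/2)}$. Hence $|W|\leq Ce^{-c\varrho^2/\varepsilon^2+\varrho/\varepsilon}$ by \eqref{eq:gauss}. Rescaling the three variables by $\varepsilon$ in \eqref{eq:formula} gives $|g_A(x)|\leq CN^2\varepsilon^9=C\varepsilon$.

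By the Schwarz lemma, $|\rho_A(t\varepsilon^3)-\rho_A(0)|\leq Ct\varepsilon$ for $0<t<1$. Over the same interval $\rho_A^{\rm free}$ increases by at least $ct^{1/3}\varepsilon$. Fix $t$ small. Then $|\rho_A-\rho_A^{\rm free}|\geq c\varepsilon$ at one of the points $0$ and $t\varepsilon^3$. Theorem \ref{thm:uniform} is now established.

\subsection{The bulk}
Assume now that $y\geq1/2$, and put $b_j=1/(\omega-a_j)$. Then $|b_j|\leq2$, the $b_j$ have mean $m$, and the $|b_j|^2$ have mean $1$. Also $\im m=-y$. The number
\begin{equation}\label{eq:Delta}
\Delta=1-|m|^2=\frac1N\sum_j|b_j-m|^2=\frac1{2N^2}\sum_{j,k}|b_j-b_k|^2
\end{equation}
vanishes exactly when $A$ is a multiple of the identity.

Let $b=m/|m|$ and $x_0=2\re b$. For the undeformed ensemble at the energy $x_0$, the solution of \eqref{eq:omega} is $1/b$. So all of its $b_j$ equal $b$, and its value of $y$ is $y_0=y/|m|$. We have
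\begin{equation}\label{eq:y0}
|b-m|=1-|m|\leq\Delta,\qquad\frac\Delta4\leq y_0-y=y_0(1-|m|)\leq\Delta.
\end{equation}
The deformation thus lowers the free density by an amount of order $\Delta$. We show that it changes the finite $N$ correction by much less.

\begin{proposition}\label{pro:compare}
If $y\geq1/2$, then
\begin{equation*}
\big|(g_A(x)-m)-(g_0(x_0)-b)\big|\leq CN^{-1/2}\Delta+Ce^{-cN}.
\end{equation*}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:uniform} we may assume that $N$ is large. We use $g_A(x)-m=\langle\omega-(z_1+z_2)/2\rangle$ with the contours \eqref{eq:contours}. Let $\gamma(s)=s+i(\sqrt{1+s^2/3}-1)$. The two regions that matter are parametrized by $p=(s_1,s_2,t)\in[-\frac18,\frac18]^3$ through
\begin{equation*}
z_l=\omega+y\gamma(s_l),\qquad w=w_+=\omega+iyt\quad\text{or}\quad w=w_-=\overline{w_+}.
\end{equation*}

\emph{The remainder of the contours.} Since $|z_l-a_j|\geq1/2$, we can write
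\begin{equation*}
D=1+\frac1N\sum_j\frac{c_j}{w-a_j}+\frac1{N^2}\sum_{j\neq k}\frac{c_{jk}}{(w-a_j)(w-a_k)},\qquad|c_j|,|c_{jk}|\leq4.
\end{equation*}
On $\Lambda$, each factor $|w-a_j|$ of $|P(w)|$ increases with $|w|$. The Gaussian factor in $|v|$ varies by a bounded ratio on $|w|\leq N^{-1/2}$. Hence $|Dv(w)|\leq CN|v(w^*)|$, where $w^*=i\max(|w|,N^{-1/2})$. By \eqref{eq:decay}, the integral outside the two regions is $O(e^{-cN})$.

\emph{The two regions.} For $|\zeta|\leq1/4$,
\begin{equation}\label{eq:f}
f(\zeta):=F(\omega+\zeta)=\frac{\zeta^2}2+\frac1N\sum_j\big(\log(1+b_j\zeta)-b_j\zeta\big),\qquad
\frac1{\omega+\zeta-a_j}=\frac{b_j}{1+b_j\zeta}.
\end{equation}
Moreover $v(w_-)=e^{-2iN\theta}\,\overline{v(w_+)}$, where
\begin{equation*}
\theta=\im S(\omega)=\frac12\im(m^2)-\frac1N\sum_j\arg b_j,\qquad\arg b_j\in(-\pi,0).
\end{equation*}
Let $D_\pm$ be the value of $D$ at $w=w_\pm$, and write $\gamma_l=\gamma(s_l)$. Then
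\begin{equation}\label{eq:Ipm}
\begin{split}
&g_A(x)-m=I_++e^{-2iN\theta}I_-+O(e^{-cN}),\\
&I_\pm=-\frac{N^2y^5}{32\pi}\int\sgn(s_1-s_2)\,(\gamma_1^2-\gamma_2^2)\,\gamma'(s_1)\gamma'(s_2)\,D_\pm e^{-N\Phi_\pm}\D p.
\end{split}
\end{equation}
Here $\Phi_+=\frac12f(y\gamma_1)+\frac12f(y\gamma_2)-f(iyt)$, and $\Phi_-$ is obtained by conjugating the last term. By \eqref{eq:decay}, $\re\Phi_\pm\geq c|p|^2$. The same statements hold for the undeformed ensemble at $x_0$, whose quantities we mark with a superscript $0$.

\emph{Comparison.} Let $k(\beta,y)$ be a $C^2$ function of $\re\beta$, $\im\beta$ and $y$ on $\{|\beta|\leq2\}\times[\frac12,1]$. Expand it in $\beta$ about $m$. The linear term averages to zero over the $b_j$, so \eqref{eq:Delta} and \eqref{eq:y0} give
\begin{equation}\label{eq:average}
\Big|\frac1N\sum_jk(b_j,y)-k(b,y_0)\Big|\leq C\|k\|_{C^2}\Delta.
\end{equation}
The function $\arg\beta$ is bounded on the lower half plane and smooth on $|\beta-m|\leq1/4$. Its Taylor remainder at $m$ is therefore at most $C|\beta-m|^2$ on the whole lower half plane, and the same argument gives $|\theta-\theta^0|\leq C\Delta$.

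By \eqref{eq:f}, we can apply \eqref{eq:average} to $\Phi_\pm$, to the averages that make up $D_\pm$, and to their derivatives in $p$. The phases and their gradients vanish at $p=0$. Hence
\begin{equation*}
|\Phi_\pm-\Phi_\pm^0|\leq C\Delta|p|^2,\qquad|D_+|\leq C,\qquad|D_+-D_+^0|\leq C\Delta.
\end{equation*}
In the lower region, both factors $Q(w_-,z_l)$ vanish at $p=0$ because $Q(\bar\omega,\omega)=0$. This holds for both ensembles. The second term of $D$ carries an extra factor $1/N$. Hence
\begin{equation*}
|D_-|\leq C(|p|^2+N^{-1}),\qquad|D_--D_-^0|\leq C\Delta(|p|^2+N^{-1}).
\end{equation*}
We also have $|e^{-N\Phi_\pm}-e^{-N\Phi_\pm^0}|\leq CN\Delta|p|^2e^{-cN|p|^2}$. Rescaling $p$ by $N^{-1/2}$ in \eqref{eq:Ipm} now gives
\begin{equation}\label{eq:Ibounds}
|I_+-I_+^0|\leq CN^{-1/2}\Delta,\qquad|I_--I_-^0|\leq CN^{-3/2}\Delta,\qquad|I_-^0|\leq CN^{-3/2}.
\end{equation}
The proposition follows from these bounds and $|e^{-2iN\theta}-e^{-2iN\theta^0}|\leq CN\Delta$.
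\end{proof}

\section{The maximum of the density of states}\label{se:max}
\subsection{The undeformed ensemble}
Let $A=0$ and $|x|\leq\sqrt3$, so that $y\geq1/2$. In $I_+$, expand $\Phi_+$ and the smooth part of the amplitude to third order in $p$. Since $\re\Phi_+\geq c|p|^2$, Laplace's method together with \eqref{eq:Ipm} and \eqref{eq:Ibounds} gives
\begin{equation*}
g_0(x)-m=k_1(x)N^{-1/2}+k_2(x)N^{-1}+O(N^{-3/2})
\end{equation*}
uniformly in $x$, with $k_1$ and $k_2$ independent of $N$. Their imaginary parts are determined by \eqref{eq:ffg}. So \eqref{eq:ffg} holds for all $N$ with error $O(N^{-3/2})$, uniformly for $|x|\leq\sqrt3$.

The sum of the two terms in \eqref{eq:ffg} is largest at $x=0$. For $|x|>\sqrt3$, Theorem \ref{thm:uniform} gives $\rho_0(x)\leq\frac1{2\pi}+C\varepsilon$. Therefore
\begin{equation}\label{eq:MN}
M_N=\frac1\pi-\frac1{4\pi N}+O(N^{-3/2}),
\end{equation}
which is smaller than $1/\pi$ for large $N$.

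\subsection{Proof of Theorem \ref{thm:main}}
Take imaginary parts in Proposition \ref{pro:compare} and use \eqref{eq:y0}. For large $N$ we obtain
\begin{equation}\label{eq:stable}
\rho_A(x)\leq M_N-\frac\Delta{8\pi}+Ce^{-cN}\qquad\text{whenever }y\geq\frac12.
\end{equation}
Suppose that $\rho_A(x)\geq M_N$ for some $A$ that is not a multiple of the identity. By Theorem \ref{thm:uniform} and \eqref{eq:MN} we have $y\geq1/2$, so \eqref{eq:stable} gives $\Delta\leq Ce^{-cN}$. Now $|b_j-m|\leq\sqrt{N\Delta}$, $|m|\geq1/2$ and $a_j=\omega-1/b_j$. Hence all differences $a_j-a_k$ are exponentially small. After adding the same constant to $A$ and $x$, we can write
\begin{equation*}
A=t_0B,\qquad\tr B=0,\quad\tr B^2=1,\quad0<t_0\leq e^{-cN}.
\end{equation*}

Put $\phi(t)=\rho_{tB}(x)$. Write $V=V'+V''$, where $V'$ and $V''$ are independent copies of $V/\sqrt2$. By Theorem \ref{thm:uniform} and scaling, the density of states of any fixed matrix plus $V'$ is at most $C$. As a function of $A$, $\rho_A(x)$ is the convolution of this bounded function with the Gaussian density of $V''$. It is therefore smooth, and differentiating the Gaussian density gives
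\begin{equation*}
|\phi^{(k)}(t)|\leq CN^{k/2},\qquad k=1,2,3.
\end{equation*}
By orthogonal invariance, the gradient of $A\mapsto\rho_A(x)$ at $A=0$ is a multiple of the identity. As $\tr B=0$, this gives $\phi'(0)=0$, and so
\begin{equation}\label{eq:taylor}
\phi(t)=\phi(0)+\tfrac12\phi''(0)t^2+O(N^{3/2}t^3),\qquad t>0.
\end{equation}

Let $t_1=N^{-3}$. The bound on $\phi'$ and the assumption $\phi(t_0)\geq M_N$ give $\phi(0)\geq M_N-Ce^{-cN}$ and $\phi(t_1)\geq M_N-CN^{-5/2}$. By Theorem \ref{thm:uniform}, the pair $(t_1B,x)$ again has $y\geq1/2$.

For this pair some $|b_j|$ is at least $1$. The eigenvalues of $t_1B$ differ by less than $1$, so every $|b_j|$ is at least $1/2$. Since $|b_j-b_k|=|a_j-a_k||b_j||b_k|$, formula \eqref{eq:Delta} gives $\Delta\geq t_1^2/(16N)$. Then \eqref{eq:stable} yields
\begin{equation*}
\phi(t_1)\leq\phi(0)-\frac{ct_1^2}N+Ce^{-cN}.
\end{equation*}
Comparing this with \eqref{eq:taylor} at $t=t_1$, we find $\phi''(0)\leq-c/N$ for large $N$. Then \eqref{eq:taylor} at $t=t_0$ gives $\phi(t_0)<\phi(0)\leq M_N$, a contradiction.

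If $A$ is a multiple of the identity, $\rho_A$ is a translate of $\rho_0$. Together with \eqref{eq:MN}, this gives all the assertions of the theorem.\qed

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor:sing}]
The event in question is $\mathcal{N}(I)\geq1$, where $I=[-\frac1{tN},\frac1{tN}]$. Its probability is at most $\E\,\mathcal{N}(I)\leq2M_N/t$. For $A=0$ and fixed $N$ the two-point correlation function is bounded, so the probability is $2\rho_0(0)/t+O(t^{-2})$ as $t\to\infty$. Since $\rho_0(0)\to1/\pi$, the constant cannot be lowered.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:block}]
Let $\im z=\eta>0$. By the Schur complement formula, the $l$-th diagonal block of the resolvent at $z$ has the form $(i\eta+B_1+iB_2-V_l)^{-1}$. Here $B_1$ and $B_2$ are real symmetric and independent of $V_l$, and $B_2\geq0$. Condition on them and consider
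\begin{equation*}
\psi(\tau)=-\im\E\tr(i\eta+B_1+\tau B_2-V_l)^{-1}.
\end{equation*}
This function is bounded and harmonic for $\im\tau>0$, and continuous up to $\R$. For real $\tau$ it equals $\pi N_l$ times a Poisson average of $\rho_A$, with $A=-B_1-\tau B_2$. So $\psi\leq N_l$ on $\R$ by Theorem \ref{thm:main}, and hence $\psi(i)\leq N_l$. Sum over $l$, integrate over $\re z\in I$, and let $\eta\to0$.
\end{proof}

\end{document}
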